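\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\whp}{{\bf whp}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Random planar assignment in every dimension:\\
a constant-factor algorithm and the leading constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $d$-dimensional planar assignment problem asks for a Latin hypercube of minimum cost. We study it when the $n^d$ costs are independent exponentials, and prove two results.
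(i) For every $d\ge3$, a polynomial-time algorithm finds a solution of cost $O(n^{d-2})$, which is within a constant factor of the optimum.
(ii) For large $n$ the optimum is $(1+O(\frac{\log d}{d}))\,\ee^{d-2}n^{d-2}$.
\end{abstract}

\section{Introduction}

In the two-dimensional assignment problem, one entry is selected from each row and each column of an $n\times n$ cost matrix so as to minimise the total. When the costs are independent $\Exp(1)$ variables, the expected optimum equals $\sum_{i\le n}i^{-2}$ \cite{LW,NPS}. Its limit $\zeta(2)$ was first established by Aldous \cite{Aldous}.

There are two standard extensions to an array $(C_x)$ indexed by $[n]^d$. The \emph{Axial} problem selects one cell from each axis-parallel hyperplane. The \emph{Planar} problem selects one cell from each of the $dn^{d-1}$ axis-parallel lines.\footnote{The preprint \cite{FS10} uses these two names the other way round. We follow its journal version \cite{FS15} and the later literature.} A Planar solution is a Latin square when $d=3$, and a Latin hypercube in general. Both problems are NP-hard for $d\ge3$. Throughout, the costs are independent $\Exp(1)$ variables, $C(D)=\sum_{x\in D}C_x$, and $Z_{d,n}$ is the optimum of the Planar problem. The dimension is fixed while $n\to\infty$, and \whp\ means with probability $1-o(1)$.

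Frieze and Sorkin \cite{FS10,FS15} asked how the two optima grow with $n$, and how close a polynomial-time algorithm can come to them. Frankston, Kahn, Narayanan and Park \cite{FKNP} found the growth rate in the Axial case and left the Planar case open. For the latter, Frieze and Sorkin proved $Z_{d,n}=\Omega(n^{d-2})$ and, for $d=3$, gave an algorithm of cost $O(n\log n)$. They noted that when $d=4$ their algorithm can reach a partial solution with no completion at all. Following \cite{SSS,KKKMO}, Jain and Pham \cite{JP} and Keevash \cite{Kedge} constructed optimally spread distributions on Latin squares. Together with \cite{FKNP} this gives $Z_{3,n}=\Theta(n)$, but it does not give an algorithm. For $d\ge4$ we know of no published upper bound of the right order, algorithmic or otherwise.

Our first result removes the logarithm in dimension three and covers all higher dimensions.

\begin{theorem}\label{th1}
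For every $d\ge3$ there are a constant $c_d$ and a randomised algorithm such that, for large $n$:
\begin{description}
\item[(a)] The algorithm always returns a Planar assignment $D$, and its expected running time is polynomial in $n$.
\item[(b)] $C(D)\le c_dn^{d-2}$, both in expectation and \whp.
\end{description}
\end{theorem}

We count arithmetic operations on reals at unit cost. The constant $c_d$ that comes out of the proof is very large. Our second result shows that the true constant is asymptotic to $\ee^{d-2}$.

\begin{theorem}\label{th2}
There is an absolute constant $c$ such that, for every $d\ge3$ and large $n$, the following hold both in expectation and \whp:
\begin{description}
\item[(a)] $Z_{d,n}\ge(1-o(1))\,\ee^{d-2}n^{d-2}$.
\item[(b)] $Z_{d,n}\le\left(1+\frac{c\log d}{d}\right)\ee^{d-2}n^{d-2}$.
\end{description}
\end{theorem}

Part (a) is a first moment consequence of a counting bound of Linial and Luria \cite{LL}. The new part is (b), whose proof is non-constructive.

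A greedy algorithm covers most lines cheaply, so the difficulty in Theorem~\ref{th1} is to finish exactly. We use the strategy of iterative absorption, due for designs to Glock, K\"uhn, Lo and Osthus \cite{GKLO}: the uncovered lines are driven into ever smaller sub-boxes by solving lower-dimensional problems. Our main device is a random partition of the lines into \emph{pieces}. Each piece is a nearly complete Planar problem of lower dimension, with its own unexamined costs. This makes it possible to control the cost by induction on $d$. From design theory we need only an existence theorem of Keevash \cite{KII}, which we apply to a box of bounded size.

For Theorem~\ref{th2}(b) we plant a cheap near-solution and resample it, as Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} do in their proof of the spread lemma of \cite{ALWZ,FKNP}. That lemma loses a constant factor. We avoid the loss with an entropy inequality for the overlap of two near-solutions (Lemma~\ref{overlap}).

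Two questions remain open.
\begin{description}
\item[Q1] Does $Z_{d,n}/n^{d-2}$ converge? If so, is the limit the constant that Martin, M\'ezard and Rivoire \cite{MMR} predict for the Axial problem? Their first moment bound is also $\ee^{d-2}$.
\item[Q2] Can a polynomial-time algorithm come within a factor $1+o(1)$ of the optimum?
\end{description}

\subsection{Structure of the paper}
Section~\ref{robust} states a version of Theorem~\ref{th1} that is suited to induction, and proves it for $d\le2$. Section~\ref{alg} describes and analyses the algorithm, completing the proof of Theorem~\ref{th1}. The lower bound of Theorem~\ref{th2} is proved in Section~\ref{lower} and the upper bound in Section~\ref{upper}.

\section{A Robust Version of the Problem}\label{robust}

Put $r=d-1$. A \emph{box} consists of disjoint finite sets $V_1,\dots,V_d$ of vertices, called its \emph{parts}. A \emph{face} is a set with at most one vertex in each part. Faces of sizes $d$, $d-1$ and $d-2$ are called \emph{cells}, \emph{lines} and \emph{ridges}. Thus a line is named by its fixed coordinates, and its \emph{direction} is the index of the part it misses. We write $f+v$ and $f-v$ for adding and removing a vertex. A cell \emph{covers} the $d$ lines it contains. Two distinct cells share at most one line, and a \emph{packing} is a set of cells no two of which share a line.

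For a set $G$ of lines, a ridge $f$ and a part $V_i$ missed by $f$, let
\[
G_i(f)=\{v\in V_i: f+v\in G\},\qquad \Delta(G)=\max_{f,i}|G_i(f)|.
\]
We call $G$ \emph{balanced} if $|G_i(f)|=|G_j(f)|$ whenever a ridge $f$ misses $V_i$ and $V_j$. Deleting the lines of a cell from $G$, when they all belong to $G$, preserves balance.

An \emph{instance} is a set $G$ of lines together with a set $K$ of permitted cells. It is balanced if $G$ is. It is \emph{$\eps$-complete of scale $m$} if
\begin{itemize}
\item every part has at most $m$ vertices;
\item $|G_i(f)|\ge(1-\eps)m$ for all $f$ and $i$;
\item every line of the box lies in at least $(1-\eps)m$ cells of $K$.
\end{itemize}
When $d=1$ the only line is the empty face, and we require it to be in $G$. A cell is \emph{usable} if it is in $K$ and all its lines are in $G$. In an $\eps$-complete instance each line of $G$ lies in at least $(1-d\eps)m$ usable cells. A \emph{solution} is a packing of usable cells that covers $G$.

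Let $\phi(t)=1+t^{3/2}$. Note that $\phi(t)\ge\max\{1,t\}$.

\begin{theorem}\label{th3}
For every $d\ge1$ there are constants $\eps_d,\kappa_d>0$ and a randomised algorithm $\cA_d$ with the following property. Given a balanced $\eps_d$-complete instance of sufficiently large scale $m$, with independent $\Exp(1)$ costs, $\cA_d$ returns a solution $D$ in expected time polynomial in $m$, and every cell $x$ satisfies
\begin{equation}\label{charge}
\E\big[\phi(mC_x)\one_{x\in D}\big]\le\kappa_d/m .
\end{equation}
\end{theorem}

There are at most $m^d$ cells and $|D|\le m^{d-1}$. So \eqref{charge} and H\"older's inequality give
\begin{equation}\label{moments}
\Pr(x\in D)\le\frac{\kappa_d}{m},\qquad \E C(D)\le\kappa_dm^{d-2},\qquad \E\big[C(D)^{3/2}\big]\le\kappa_d\,(m^{d-2})^{3/2}.
\end{equation}

We will use the following known result.

\begin{theorem}[Keevash {\cite[Theorem 1.7]{KII}}]\label{keevash}
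For every $d\ge3$ there is $\eps>0$ such that every balanced $\eps$-complete instance of sufficiently large scale, in which all cells are permitted, has a solution.
\end{theorem}

This is the case of the cited theorem in which $H$ is the complete $(d-1)$-graph on $d$ vertices. Its balance condition for smaller faces follows from ours by summing over ridges. Its typicality condition holds with error $O(\eps)$.

\subsection{Dimensions one and two}\label{base}

Take $\eps_1=\eps_2=1/20$. For $d=1$, choose the cheapest of the $k\ge m/2$ permitted cells. It is uniformly distributed, and its cost is an independent $\Exp(k)$ variable. This gives \eqref{charge}.

For $d=2$, a solution is a perfect matching in a bipartite graph with $k\ge m/2$ vertices on each side and minimum degree at least $0.9k$. We follow Walkup \cite{Walkup}. Let every vertex mark its ten cheapest edges. If the marked edges contain a perfect matching, return one. Otherwise return any perfect matching; one exists by Hall's theorem.

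In the second case some set of $s\le(k+1)/2$ vertices on one side has all its marks in a set of $s-1$ vertices. This has probability at most
\[
2\sum_{s=1}^{\lceil k/2\rceil}\binom ks^2\Big(\frac{s}{0.9k}\Big)^{10s}\le2\sum_{s=1}^{\lceil k/2\rceil}\big(22(s/k)^8\big)^s=O(k^{-8}).
\]
By Cauchy--Schwarz, the second case contributes $O(m^{3/2}k^{-4})$ to \eqref{charge}. For the first case, a given edge is marked by a given endpoint with probability $O(1/m)$. Its cost is then at most the tenth smallest cost at that endpoint. This order statistic is independent of the ranking and has second moment $O(m^{-2})$. So \eqref{charge} holds.

\section{The Algorithm}\label{alg}

Fix $d\ge3$ and assume Theorem~\ref{th3} in all smaller dimensions. In this section implied constants depend only on $d$.

\subsection{Greedy Phase}\label{greedy}

The greedy procedure is guided by a fractional solution. For a function $w$ on cells and a line $e$, write $\partial w(e)=\sum_{x\supset e}w(x)$. The \emph{imbalance} $\iota(g)$ of a function $g$ on lines is the maximum of
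$|\sum_{v\in V_i}g(f+v)-\sum_{v\in V_j}g(f+v)|$ over ridges $f$, where $V_i,V_j$ are the parts missed by $f$. Always $\iota(\partial w)=0$.

\begin{lemma}\label{frac}
Let $(B,K)$ be $\eps$-complete of scale $m$, with $d2^{d+2}\eps\le1$ and $\iota(\one_B)\le2m^{2/3}$. In polynomial time one can find $w$, supported on the usable cells, such that
\[
mw(x)=1+O(\eps+m^{-1/3}\log m)\ \text{ for usable }x,\qquad \partial w(e)=1+O(m^{-1/3})\ \text{ for }e\in B.
\]
\end{lemma}

\begin{proof}
Let $E_i$ be the operator that averages a function on cells over the coordinate $x_i\in V_i$. Given $g$ on lines, put $h_i(x)=g(x-x_i)/|V_i|$ and
\[
Pg=\sum_{i=1}^d\Big(\prod_{j<i}(1-E_j)\Big)h_i .
\]
We have $E_kh_k=h_k$, and $E_kh_i$ differs from $E_ih_k$ by at most $\iota(g)/(|V_i||V_k|)$. Apply $E_k$ to $Pg$. The terms with $i>k$ vanish. After replacing $E_kh_i$ by $E_ih_k$ for $i<k$, the other terms telescope to $h_k$. Since all parts have size at least $m/2$, in the supremum norm
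\[
\|Pg\|\le2^{d+1}\|g\|/m,\qquad\|\partial Pg-g\|\le2^{d+1}\iota(g)/m .
\]
Let $w_0=1/m$ on usable cells and $w_0=0$ elsewhere. Put $g_t=\one_B-\partial w_t$, and obtain $w_{t+1}$ from $w_t$ by adding $Pg_t$ on the usable cells only. Each $g_t$ is supported on $B$ and has imbalance $\iota(\one_B)$. A line of $B$ lies in at most $d\eps m$ unusable cells. Hence $\|g_0\|\le d\eps$ and
\[
\|g_{t+1}\|\le\tfrac12\|g_t\|+2^{d+2}m^{-1/3}.
\]
Take $w=w_t$ with $t=\lceil\log_2m\rceil$.
\end{proof}

Suppose now that $0<w\le2/m$ on the usable cells and that $\partial w=1+O(m^{-1/3})$ on $B$.

\medskip\noindent{\bf Greedy$(T)$}
\begin{enumerate}
\item Give each usable cell $x$ the arrival time $\tau_x=C_x/w(x)$.
\item Go through the cells with $\tau_x\le T$ in order of arrival. Accept a cell if none of its lines is covered yet.
\end{enumerate}

Call a usable cell \emph{alive} if none of its lines is covered. Let $y_e(t)$ be the total weight of the alive cells through $e$ at time $t$. Put $u(t)=(1+rt)^{-1}$ and $\psi(t)=u(t)^{1/r}$. The next lemma is a standard application of the differential equation method; compare \cite{Spencer,Wormald}.

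\begin{lemma}\label{de}
Let $m$ be large and $1\le T\le m^{1/100}$. With probability at least $1-\exp(-m^{1/4})$, the following hold for all $t\le T$. Every uncovered $e\in B$ has $|y_e(t)-u(t)|\le m^{-0.3}$. For every ridge $f$ and direction $i$, the number of $v\in B_i(f)$ with $f+v$ uncovered is within $m^{3/4}$ of $\psi(t)|B_i(f)|$.
\end{lemma}

\begin{proof}
Each alive cell $x$ is accepted at rate $w(x)$. While $e$ is uncovered, the accepted cells that do not contain $e$ reduce $y_e$ at rate
\[
\sum_{x\supset e\text{ alive}}w(x)\sum_{e'\subset x,\ e'\ne e}\big(y_{e'}-w(x)\big).
\]
Each such cell kills at most $d$ cells through $e$. So the associated martingale, stopped when $e$ is covered, has jumps $O(1/m)$ and predictable quadratic variation $O(T/m)$. Likewise, the count $n_{f,i}$ in the statement falls in unit steps at rate $\sum y_e$, summed over the lines it counts. Its martingale has predictable quadratic variation $O(Tm)$. By Freedman's inequality and a union bound, with the stated probability all martingales of the first kind stay within $m^{-1/3}$ of zero, and all those of the second kind stay within $m^{2/3}$.

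Let $\delta(t)=\max|y_e(t)-u(t)|$ over uncovered $e\in B$. Since $u'=-ru^2$, as long as $\delta\le u$ we have
\[
\delta(t)\le O(m^{-1/3})+\int_0^t3ru(s)\delta(s)\,ds .
\]
Gronwall's inequality gives $\delta(t)=O(m^{-1/3}(1+rT)^3)\le m^{-0.3}$. In particular $\delta\le u$ persists up to time $T$. It follows that $n_{f,i}(t)=|B_i(f)|-\int_0^tu\,n_{f,i}+O(m^{0.71})$. As $\psi'=-u\psi$, a second application of Gronwall's inequality bounds the error by $O(m^{0.71}/\psi(T))\le m^{3/4}$.
\end{proof}

\subsection{Main Phase}\label{main}

The Main Phase consists of rounds, each of which reduces the problem to a random sub-box.

\begin{proposition}\label{round}
There are constants $\eps^*\in(0,1/10)$ and $a\ge3$ with the following property. Let $0\le\eps\le\eps^*$, $0<\rho,\eta\le\eps^*$ and $m\ge(\rho\eta)^{-a}$. Let $(G,K)$ be balanced and $\eps$-complete of scale $m$.

The procedure {\bf Round}$(\rho,\eta)$ below forms a sub-box $U$ by keeping each vertex independently with probability $\rho$. It runs in expected polynomial time and examines no cost inside $U$. With probability at most $\exp(-m^{1/5})$ it reports failure, and we then set $D=\emptyset$. Otherwise it returns a packing $D$ of usable cells. Moreover:
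\begin{description}
\item[(a)] On success, the uncovered lines of $G$ all lie inside $U$. With the cells of $K$ inside $U$, they form a balanced $(\eps+\eta)$-complete instance of scale $\rho m+m^{2/3}\le2\rho m$.
\item[(b)] $\E[\phi(mC_x)\one_{x\in D}]\le(\rho\eta)^{-a}/m$ for every cell $x$.
\item[(c)] If $\rho,\eta$ are fixed and $m\to\infty$, then $C(D)\le(\rho\eta)^{-a}m^{d-2}$ \whp.
\end{description}
\end{proposition}

The proof occupies the rest of Section~\ref{main}. Let $\kappa=\max_{k<d}\kappa_k$. We take $\eps^*$ small in terms of $d$, $\kappa$, the $\eps_k$ with $k<d$, and the constant in Theorem~\ref{keevash}. Define
\[
p_0=\rho,\qquad p_j=(\eta p_{j-1})^{2^d}\ \ (1\le j\le d),\qquad\gamma=p_d,
\]
\[
\sigma_j=\prod_{i=0}^jp_i^{\binom ji},\qquad M_j=\sigma_jm+m^{2/3}\qquad(0\le j\le r).
\]
Since $\sigma_j\ge p_jp_{j-1}^{2^r}$ for $j\ge1$, and $\sigma_r\ge p_r^{2^r}$, we have
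\begin{equation}\label{hier}
p_j^2/\sigma_j\le\eta^2\quad(1\le j\le r),\qquad\gamma/\sigma_r\le\eta^2 .
\end{equation}
All these probabilities are bounded below by a fixed power of $\rho\eta$. By taking $a$ large we may therefore assume that $m$ is large and that $\gamma\ge m^{-1/(100r)}$. In particular $4m^{2/3}\le\eta\sigma_rm$.

\subsubsection{Keys}

For each face $R$ with $|R|\le r$, let $Y_R$ contain each vertex of the parts missed by $R$ with probability $p_{|R|}$. All these choices are independent. For a face $S$ with $|S|\le r$, put
\[
U_S=\bigcap_{R\subseteq S}Y_R .
\]
This is a random subset of density $\sigma_{|S|}$ in the parts missed by $S$, and it shrinks as $S$ grows. Put $U=U_\emptyset$, and $U_S=\emptyset$ when $S$ is a cell.

Call $S\subseteq f$ \emph{admissible} for the face $f$ if $f\setminus S\subseteq U_S$. Then $f$ is admissible for itself. If $S$ and $S'$ are admissible, so is $S\cap S'$, because $U_S\cup U_{S'}\subseteq U_{S\cap S'}$. Hence there is a smallest admissible set, which we denote by $\key(f)$. We call $S$ a \emph{key} if $\key(S)=S$.

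\begin{lemma}\label{keys}
The set $\key(f)$ is always a key. If $S$ is a key and $f\supseteq S$, then $\key(f)\supseteq S$, with equality if and only if $f\setminus S\subseteq U_S$.
\end{lemma}

\begin{proof}
If $S'$ is admissible for $S=\key(f)$, then it is admissible for $f$, since $U_S\subseteq U_{S'}$. So $S'=S$.

Next let $S\subseteq f$ be a key and put $S'=\key(f)$. Then $S\setminus S'\subseteq U_{S'}\subseteq U_{S\cap S'}$. So $S\cap S'$ is admissible for $S$, which forces $S\subseteq S'$. Equality holds exactly when $S$ is admissible for $f$.
\end{proof}

Thus the lines with key $S$ are precisely the sets $S\cup A$, where $A$ is a line of the $(d-|S|)$-dimensional box $U_S$. The same holds for cells. We also note that
\begin{equation}\label{down}
\text{if a cell $x$ has key $S\ne x$ and $s\in S$, then }\key(x-s)\subseteq S-s .
\end{equation}
The \emph{bulk} $B$ is the set of lines of $G$ that are keys. A cell whose lines are all in $B$ is itself a key. This follows from \eqref{down} and the fact that all lines inside $U$ have key $\emptyset$.

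With probability $1-\exp(-\Omega(m^{1/3}))$, the following three estimates hold.
\begin{description}
\item[(S1)] Let $|S|=j\le r$, and let $V_i$ be missed by $S$. Let $N\subseteq V_i$ be $V_i$ itself, a set $G_i(f)$, or a set $\{v:e+v\in K\}$. Then $|N\cap U_S|$ is within $m^{2/3}$ of $\sigma_j|N|$.
\item[(S2)] Let $1\le j\le r-1$, let $e$ be a line, and let $R\subseteq e$ have size $j-1$. At most $2p_j^2m$ vertices $s$ in the part missed by $e$ satisfy $e\setminus R\subseteq Y_{R+s}$.
\item[(S3)] $(B,K)$ is $(\eps+2\rho)$-complete of scale $m$, and $\iota(\one_B)\le2m^{2/3}$.
\end{description}
The first two follow from Hoeffding's inequality. In (S2) the events for different $s$ are independent and have probability $p_j^{d-j}\le p_j^2$.

For (S3), fix a ridge $f$. Whether $f+v$ is a key depends only on the events $z\in Y_R$ with $R+z\subseteq f+v$. Condition on those with $R+z\subseteq f$. The events ``$f+v$ is a key'' are then independent over $v$. They have a common probability $\pi_f$, which is the same in both parts missed by $f$. If $f+v$ is not a key, then either $v\in Y_\emptyset$ or some vertex of $f$ lies in $Y_{\{v\}}$. So $\pi_f\ge1-\rho-rp_1$. By Hoeffding's inequality, $|B_i(f)|$ is within $m^{2/3}$ of $\pi_f|G_i(f)|$. Since $G$ is balanced, (S3) follows.

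\subsubsection{The round}

Let $S$ be a key with $|S|=j\le r$. At any moment, the \emph{piece} at $S$ is the following instance on the box $U_S$, taken at scale $M_j$.
\begin{itemize}
\item Its lines are those $A$ for which $S\cup A$ is an uncovered line of $G$.
\item A cell $A'$ is permitted if $x=S\cup A'$ is in $K$ and, for every $s\in S$, the line $x-s$ is in $G$ and uncovered. Its cost is $C_x$.
\end{itemize}
Choosing $A'$ means adding $x$ to $D$. We then say that the piece \emph{borrows} the lines $x-s$, $s\in S$. A solution of the piece extends $D$ to a larger packing of usable cells.

\medskip\noindent{\bf Round$(\rho,\eta)$}
\begin{enumerate}
\item Sample the sets $Y_R$. Fail unless (S1)--(S3) hold.
\item Apply Lemma~\ref{frac} to $(B,K)$, and let $D$ be the output of Greedy$(\gamma^{-r})$. Let $L$ be the set of uncovered lines of $B$. Fail unless $\Delta(L)\le2\gamma m$.
\item For $j=r,r-1,\dots,1$, go through the keys $S$ of size $j$, taking only the members of $L$ when $j=r$. Solve the piece at $S$ using $\cA_{d-j}$. After each piece, fail unless the following holds:
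\begin{quote}
$(*)$ For every ridge $f$, every face $S'$ with $|S'|\le r$, and every part $V_i$ missed by both, at most $\eta M_{|S'|}/2$ vertices $v\in U_{S'}\cap V_i$ have $f+v$ borrowed.
\end{quote}
\end{enumerate}

For example, when $d=3$, Step 3 first covers each line of $L$ with one cheap cell. It then solves a bipartite matching problem for each vertex outside $U$.

Step 2 examines only cells that are keys, and the piece at $S$ examines only cells with key $S$. So each piece has fresh independent costs when it is reached, and the costs inside $U$ are never examined. Since $\psi(\gamma^{-r})\le\gamma$, Lemma~\ref{de} shows that Step 2 fails with probability at most $\exp(-m^{1/4})$.

\paragraph{The pieces can be solved.} Consider the moment when a key $S$ of size $j$ is reached. We include the case $S=\emptyset$, which is reached at the end of the round. All lines of $G$ whose key has size greater than $j$ are covered by then. By Lemma~\ref{keys}, every uncovered line of $G$ that contains $S$ therefore belongs to the piece. The uncovered lines of $G$ form a balanced set, so the piece is balanced.

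By (S1), the parts of $U_S$ have size at most $M_j$. Also each set $N$ in (S1) has at least $(1-\eps-\eta/2)M_j$ elements in $U_S$. Two kinds of line can so far have been covered only by borrowing: the lines with key $S$ when $j<r$, and, by \eqref{down}, the lines that this piece might borrow. So $(*)$ shows that each ridge of the piece extends to at least $(1-\eps-\eta)M_j$ of its lines in each direction.

Similarly, each of the $j+1$ conditions for a cell to be permitted leaves at least $(1-\eps-\eta)M_j$ of the at most $M_j$ cells through a given line. The piece is therefore $(j+1)(\eps+\eta)$-complete. For $j\ge1$ this allows us to apply $\cA_{d-j}$, as $2d\eps^*\le\eps_{d-j}$. For $j=0$ it proves (a).

\paragraph{Few lines are borrowed.} Condition on the outcome of Steps 1 and 2, and fix a line $e$. The piece at $S$ can borrow $e$ only if $\key(e+s)=S$, where $s$ is the vertex of $S$ in the part missed by $e$. We count such keys $S$ by their size $j$.

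If $j\le r-1$, then $S=R+s$ with $R\subseteq e$ and $e\setminus R\subseteq Y_{R+s}$. By (S2) there are at most $2^{d}p_j^2m$ of these. If $j=r$, then $S=e-v+s\in L$ for some $v\in e$. There are at most $r\Delta(L)\le2r\gamma m$ of these.

By \eqref{moments}, each of them borrows $e$ with probability at most $\kappa/M_j$, whatever has happened earlier. By \eqref{hier}, these bounds sum to at most
\[
\sum_{j=1}^{r-1}\frac{2^d\kappa p_j^2}{\sigma_j}+\frac{2r\kappa\gamma}{\sigma_r}\le d2^d\kappa\eta^2\le\frac\eta4 .
\]

Now fix $f,S',V_i$ as in $(*)$. We claim that a single piece, at $S$ say, adds at most one to the count. It borrows $f+v$ through a cell $f+v+s$, where $s$ is the vertex of $S$ in the other part missed by $f$. If $S$ meets $V_i$, then $v\in S$ is determined. Otherwise $f+s$ contains $S$, and the piece covers this line only once. This proves the claim.

The count is thus a sum of indicators whose conditional probabilities are bounded by fixed numbers with sum at most $\eta M_{|S'|}/4$. By the Chernoff bound it exceeds $\eta M_{|S'|}/2$ with probability at most $\exp(-m^{2/3}/3)$. A union bound now gives the stated failure probability.

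\paragraph{Cost.} Condition on the sets $Y_R$, and put $T=\gamma^{-r}$. A cell that is a key can be chosen only if $mC_x\le2T$. For such a cell, the expectation in (b) is at most $2T\phi(2T)/m$. For a cell whose key has size $j\in[1,r]$, \eqref{charge} bounds it by
$(m/M_j)^{3/2}\kappa/M_j\le\kappa\sigma_r^{-5/2}/m$.
Cells with key $\emptyset$ are not chosen. This proves (b) when $a$ is large.

For (c), Step 2 costs at most $2Tm^{d-2}$. There are at most $\binom djm^j$ keys of size $j$. By \eqref{moments}, the conditional means of the costs of the pieces sum to at most $2^d\kappa\sigma_r^{-1}m^{d-2}$. The deviations from these means are martingale differences. By the inequality of von Bahr and Esseen \cite{vBE}, the $3/2$-moment of their sum is at most twice the sum of their $3/2$-moments. For fixed $\rho$ and $\eta$, \eqref{moments} bounds this by
\begin{equation}\label{lln}
\sum_{j=1}^rO\big(m^j\,m^{3(d-j-2)/2}\big)=o\big(m^{3(d-2)/2}\big).
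\end{equation}
This proves (c) and completes the proof of Proposition~\ref{round}. \qed

\subsection{Final Phase}\label{final}

Once the box is small enough, its costs can be ignored.

\begin{lemma}\label{blind}
There is $\eps^\circ\in(0,\eps^*/2]$ such that every balanced $\eps^\circ$-complete instance of sufficiently large scale $m$ can be solved in expected polynomial time, without examining its costs.
\end{lemma}

\begin{proof}
Let $\rho=\eps^*$ and let $m_*$ be a large constant. Generate artificial exponential costs. While the current scale $m'$ is at least $m_*$, run Round$(\rho,\eta)$ with $\eta=(m')^{-1/a}/\rho$. The scales decrease geometrically. So if $m_*$ is large, the values of $\eta$ sum to at most $\eps^*/2$ and the failure probabilities sum to at most $1/4$. On success we reach a balanced $\eps^*$-complete instance with scale in $[\rho m_*,m_*)$.

The number $\ell$ of rounds is deterministic and satisfies $\rho^\ell m\le m_*$. Initially at most $\eps^\circ m^d$ cells lie outside $K$, and each of them survives to the last box with probability at most $\rho^{\ell d}$. If $\eps^\circ\le1/(4m_*^d)$, then with probability at least $3/4$ none survives. In that case Theorem~\ref{keevash} shows that the last instance has a solution, and exhaustive search finds one in constant time.

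An attempt thus succeeds with probability at least $1/2$. We repeat until one does.
\end{proof}

\subsection{Proof of Theorems \ref{th3} and \ref{th1}}

Put $\eps_d=\eps^\circ/2$, $\rho=\eps^*$ and $\eta_i=\eps_d/(2(i+1)^2)$. Let $m_0=m$ and $m_{i+1}=\rho m_i+m_i^{2/3}$. Let $\ell$ be the first index with $m_\ell\le m^{1/6}$. For large $m$ we have $\rho^im\le m_i\le(2\rho)^im$ for $i\le\ell$, and so $\ell\le\log m$.

\medskip\noindent{\bf Algorithm $\cA_d$}
\begin{enumerate}
\item For $i=0,\dots,\ell-1$, run Round$(\rho,\eta_i)$ on the current instance.
\item Solve the remaining instance by Lemma~\ref{blind}.
\item If any round in Step 1 failed, discard its work and that of the earlier rounds, and solve the original instance by Lemma~\ref{blind}.
\end{enumerate}

Since $\sum_i\eta_i\le\eps_d$, every instance reached is $\eps^\circ$-complete. For large $m$ we also have $m_i\ge m^{1/6}\ge(\rho\eta_i)^{-a}$ when $i<\ell$. So the algorithm is well defined, always returns a solution, and runs in expected polynomial time.

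Fix a cell $x$. It lies in the box given to round $i$ with probability at most $\rho^{id}$, and its cost is then still unexamined. By Proposition~\ref{round}(b), round $i$ contributes to the left side of \eqref{charge} at most
\[
\rho^{id}\Big(\frac m{m_i}\Big)^{3/2}\frac{(\rho\eta_i)^{-a}}{m_i}\le\frac{\rho^{i(d-5/2)}(\rho\eta_i)^{-a}}{m}.
\]
These terms sum to $O(1/m)$, because $d\ge3$ and $\eta_i^{-a}$ is polynomial in $i$. Step 2 contributes at most $\rho^{\ell d}\E\phi(mC_x)=O(m^{-5d/6+3/2})=O(1/m)$. Step 3 is needed with probability at most $\ell\exp(-m^{1/30})$, so by Cauchy--Schwarz it contributes $o(1/m)$. This proves Theorem~\ref{th3}.

For Theorem~\ref{th1}, apply $\cA_d$ to the complete instance with $m=n$. By \eqref{moments}, only the \whp\ statement remains. Let $b_i=(\rho\eta_i)^{-a}(2\rho)^{i(d-2)}$, so that $\sum_ib_i<\infty$. By Proposition~\ref{round}, round $i$ costs at most $b_in^{d-2}$ in expectation, and also \whp\ when $i$ is fixed. Step 2 has expected cost at most $n^{(d-1)/6}=o(n^{d-2})$.

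Apply Markov's inequality to Step 2 together with the rounds $i\ge i_0$. The probability that the total cost exceeds $(1+\sum_ib_i)n^{d-2}$ is then at most $\sum_{i\ge i_0}b_i+o(1)$. As $i_0$ is arbitrary, Theorem~\ref{th1} follows. \qed

\section{The Leading Constant}\label{constant}

We now prove Theorem~\ref{th2}. All parts have size $n$. Terms $o(\cdot)$ refer to $n\to\infty$ with all other parameters fixed. Logarithms are natural, $H$ denotes entropy, and $h(q)=-q\log q-(1-q)\log(1-q)$.

\subsection{Lower bound}\label{lower}

Let $X$ be a set of lines and $\omega\ge0$ a weight function on cells. Let $\Phi_\omega(X)$ be the sum of $\prod_{x\in D}\omega(x)$ over all packings $D$ that cover exactly $X$. Let $\omega[X]$ be the total weight of the cells all of whose lines are in $X$. The following is a weighted form of the entropy bound of Linial and Luria \cite{LL}, and the proof is by their method.

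\begin{lemma}\label{count}
Fix $b>0$. Uniformly over $X$ and over weights $\omega\le b/n$,
\[
\log\Phi_\omega(X)\le\omega[X]-|X|+o(n^r).
\]
\end{lemma}

\begin{proof}
Assume $\Phi_\omega(X)>0$, and choose $D$ with probability proportional to its weight. Then $\log\Phi_\omega(X)=H(D)+\E\sum_{x\in D}\log\omega(x)$. Give the $|X|/d$ lines of $X$ in direction $d$ independent uniform times in $[0,1]$, and reveal their cells in order of time.

A cell through $e$ is \emph{available} if its lines are in $X$ and it shares no line with a cell revealed before $e$. By the chain rule and Gibbs' inequality, $\log\Phi_\omega(X)$ is at most the sum over these $e$ of the expected logarithm of the available weight.

Fix $D$ and the time $t$ of $e$. Let $x\notin D$ be a cell through $e$ with all its lines in $X$. Its other $r$ lines lie in $r$ distinct cells of $D$, none of which contains $e$. So $x$ is available with probability $(1-t)^r$. Let $\omega_e$ be the part of $\omega[X]$ that comes from cells through $e$. By Jensen's inequality, $e$ contributes at most
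\[
\int_0^1\log\Big(\frac bn+\omega_e(1-t)^r\Big)dt\le\int_0^1\log\big((1-t)^r+n^{-1/2}\big)dt+bn^{-1/2}+\omega_e-1=\omega_e-d+o(1).
\]
Here we used $\log z\le\log z_0+z/z_0-1$ with $z_0=(1-t)^r+n^{-1/2}$. Now sum over $e$.
\end{proof}

Taking $\omega=1/n$ shows that there are at most $((1+o(1))n\ee^{-r})^{n^r}$ Planar assignments. A given one costs at most $zn^{r-1}$ with probability at most $(\ee z/n)^{n^r}$. For fixed $z<\ee^{r-1}=\ee^{d-2}$, the product of these two bounds tends to zero. This proves Theorem~\ref{th2}(a).

\subsection{Upper bound}\label{upper}

By Theorem~\ref{th1} we may assume that $d$ is large. In this subsection the constants in $O(\cdot)$ are absolute.

We run one round on the complete instance, with $\rho$ and $\eta$ small constants depending on $d$, and replace the greedy packing by a much cheaper one. Fix an outcome of Step 1 that satisfies (S1)--(S3). If $\rho$ is small enough, Lemma~\ref{frac} gives weights with
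\[
0<w\le(1+1/d)/n\ \text{ on usable cells},\qquad\partial w=1+o(1)\ \text{ on }B .
\]
Until Section~\ref{finish}, packings consist of cells whose lines are in $B$. Let $N$ be the number of lines of $B$ in direction $d$, so $n^r/2\le N\le n^r$. Summing $\partial w$ shows that $B$ has $(1+o(1))N$ lines in every direction. For a packing $D$, let $L(D)$ be the set of lines of $B$ that it leaves uncovered.

\begin{proposition}\label{packing}
With probability $1-o(1)$ there is a packing $Q$ with $\Delta(L(Q))\le2\gamma n$ and
\[
C(Q)\le\Big(1+O\Big(\frac{\log d}d\Big)\Big)\ee^{d-2}n^{d-2}.
\]
\end{proposition}

We will use the parameters
\[
\lambda=\frac r{16\log d}\ge1,\qquad\alpha=d^{-4},\qquad\beta=\ee^{1-r-1/\lambda}.
\]

\subsubsection{Overlaps}

Fix a packing $D$ and a set $L\subseteq B$. Consider the sets $I\subseteq D$ that cover no line of $L$. For such $I$ put
\[
X(I)=L(I)\setminus L,\qquad\Psi(I)=\ee^{r|X(I)|/d}\,\Phi_w(X(I)).
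\]
Lemma~\ref{count} gives $\Psi(I)\le\ee^{o(N)}$. The next lemma says that, although there may be $2^{|D|}$ sets $I$, few of them come close to this bound.

\begin{lemma}\label{overlap}
Uniformly in $D$ and $L$, we have $\sum_I\Psi(I)^{1/\lambda}\le\exp(d^{-8}N+o(N))$.
\end{lemma}

\begin{proof}
Choose $I$ with probability proportional to $\Psi(I)^{1/\lambda}$. The logarithm of the sum is then $H(I)+\lambda^{-1}\E\log\Psi(I)$. Let $X=X(I)$, and let $X_e$ indicate that $e\in X$.

We first make these indicators nearly independent by pinning some of them, a device from \cite{Mon,RT}. Fix $\mu\in(0,1)$. Let $P$ contain each line of the box with probability $\mu$, independently of everything else. Let $\mathcal P=(P,(X_e)_{e\in P})$ and $q_e=\Pr(X_e=1\mid\mathcal P)$. We claim that, on average over all cells $x$,
\begin{equation}\label{indep}
\E\Big|\Pr(X_e=1\text{ for all }e\subset x\mid\mathcal P)-\prod_{e\subset x}q_e\Big|=o(1).
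\end{equation}

To see this, fix a line $e$. Let $P'$ be $P$ together with the other $r$ lines of a uniformly random cell $x\supset e$. These $r$-tuples are disjoint for different $x$. So the density of $P'$ with respect to $P$ is the number of tuples contained in the set, divided by $n\mu^r$. By Chebyshev's bound on a binomial variable, the total variation distance between $P$ and $P'$ is at most $(n\mu^r)^{-1/2}$.

The entropy of $X_e$ given the indicators in a fixed set of lines is a function of that set with values in $[0,\log2]$. Its means under $P$ and $P'$ therefore differ by $o(1)$. That difference is the mutual information, given $\mathcal P$, between $X_e$ and the other indicators of $x$, averaged over $x\supset e$. The sum of these informations over the $d$ lines of $x$ bounds the conditional relative entropy of the joint law of its indicators from the product of their marginals. Pinsker's inequality now gives \eqref{indep}.

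The set $I$ is determined by the indicators $X_e$ in any one direction. Averaging over the $d$ directions gives
\begin{equation}\label{HI}
H(I)\le\mu dn^r+\frac1d\,\E\sum_{e\in B}h(q_e).
\end{equation}

Next let $\bar q_e=\max\{q_e,\mu\}$ and $\omega(x)=w(x)\prod_{e\subset x}\bar q_e^{\,-r/d}$. Then $\omega\le2\mu^{-r}/n$ and $\Phi_\omega(X)=\Phi_w(X)\prod_{e\in X}\bar q_e^{\,-r/d}$. By Lemma~\ref{count},
\[
\log\Psi(I)\le\frac rd\sum_{e\in X}\log\bar q_e+\omega[X]-\frac{|X|}d+o(N).
\]
By \eqref{indep} and the inequality of arithmetic and geometric means,
\[
\E\,\omega[X]\le\E\sum_xw(x)\prod_{e\subset x}q_e^{1/d}+o(N)\le\frac1d\,\E\sum_{e\in B}q_e\,\partial w(e)+o(N)=\frac{\E|X|}d+o(N).
\]
Since $q_e\log\bar q_e\le q_e\log q_e+\mu$, it follows that
\begin{equation}\label{EPsi}
\E\log\Psi(I)\le\frac rd\,\E\sum_{e\in B}q_e\log q_e+\mu dn^r+o(N).
\end{equation}

Finally put $b=r/\lambda=16\log d$. For $q\in[0,1]$ and $z=1-q$ we have
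\[
h(q)+bq\log q=(b-1)q\log q+z\log(1/z).
\]
If $q\le1/2$, this is at most $q(1-(b-1)\log2)\le0$. If $q\ge1/2$, it is at most $z\log(1/z)-(b-1)z/2\le\ee^{-b/2}=d^{-8}$. So \eqref{HI} and \eqref{EPsi} give
\[
H(I)+\lambda^{-1}\E\log\Psi(I)\le d^{-8}N+2\mu dn^r+o(N).
\]
As $\mu$ is arbitrary, the lemma follows.
\end{proof}

We also need the following form of the resampling argument of \cite{MNSZ}.

\begin{lemma}\label{resample}
Let $\xi$ have law $\pi$ on a finite set. Given $\xi$, let an observation $W$ have density $\Lambda(\xi,W)$ with respect to a fixed probability measure. Draw $\xi'$ independently from the conditional law of $\xi$ given $W$. Then $(\xi',W)$ has the same law as $(\xi,W)$. Moreover, for any set $\mathcal R$ of pairs and any $0<\theta\le1$,
\[
\Pr((\xi,\xi')\in\mathcal R)\le2\big(\E\Sigma^{\theta}\big)^{1/2},\qquad\text{where }\ \Sigma=\sum_{\xi'':(\xi,\xi'')\in\mathcal R}\pi(\xi'')\Lambda(\xi'',W).
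\]
\end{lemma}

\begin{proof}
The first assertion is immediate. Let $\Sigma_0$ be the same sum taken over all $\xi''$. This is the density of $W$, so $\Pr(\Sigma_0\le z)\le z$. Given $\xi$ and $W$, the probability in question is $\Sigma/\Sigma_0\le(\Sigma/\Sigma_0)^\theta$. For $0<z\le1$ it is therefore at most $z+\E\Sigma^\theta/z$ overall. Take $z=(\E\Sigma^\theta)^{1/2}$; the bound is trivial if this is zero or exceeds one.
\end{proof}

\subsubsection{Proof of Proposition \ref{packing}}

\paragraph{The planted packing.} Let $T_0=(2/\gamma)^r$, and let $T>T_0$ be a much larger constant. We write $\delta$ for positive quantities that do not depend on $n$ and tend to zero as $T\to\infty$. Run Greedy$(T)$ with artificial costs, independent of the real ones, and condition on the conclusion of Lemma~\ref{de}. Let $D$ be the output, $\pi$ its law, and $D^0\subseteq D$ the set of cells accepted by time $T_0$. Then
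\[
\Delta(L(D))\le\Delta(L(D^0))\le(\gamma/2+o(1))n,\qquad|D|\ge(1-\delta)N .
\]
In particular $L(D)$ takes at most $\ee^{\delta N}$ values.

After $j$ acceptances, Lemma~\ref{de} shows that the alive cells have total weight $(1+o(1))N(1-j/N)^d$. The next cell is chosen with probability proportional to its weight. Sum over the $k!$ orders of a packing $D''$ of size $k\ge(1-\delta)N$. Since $k!/N^k\le\ee^{-k+o(N)}$ and $\prod_{j<k}(1-j/N)^{-1}\le\ee^N$, we get
\begin{equation}\label{prior}
\pi(D'')\le\ee^{(r+\delta)N}\prod_{x\in D''}w(x).
\end{equation}

Lemma~\ref{count} gives $\Phi_w(X)\le\exp(-r|X|/d+o(N))$ for $X\subseteq B$. Sum \eqref{prior} over all $D''\supseteq I$, grouped by $L(D'')$. This gives $\Pr(I\subseteq D)\le\ee^{r|I|+\delta_1N}(2/n)^{|I|}$, where $\delta_1\to0$ as $T\to\infty$. Also, every cell of $D^0$ must arrive by time $T_0$. Hence, for nonempty $I$,
\begin{equation}\label{spread}
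\Pr(I\subseteq D^0)\le(4T_0/n)^{|I|},\qquad\text{and}\qquad\Pr(I\subseteq D^0)\le(2\ee^d/n)^{|I|}\ \text{ if }|I|\ge\delta_1N .
\end{equation}
We take $T$ so large that $dT_0\delta_1\le1$.

\paragraph{The first resampling.} Write each real cost $C_x$ as the first point in the union of two independent Poisson processes, of rates $1-1/d$ and $1/d$. Write the first point of the first process as $w(x)\tau_x/(1-1/d)$. Then $\tau_x\sim\Exp(w(x))$ and $C_x\le(1+O(1/d))\tau_x/n$.

For $x\in D$ let $\tau'_x$ be the minimum of $\tau_x$ and an independent $\Exp(\beta)$ variable. For $x\notin D$ let $\tau'_x=\tau_x$. Given $D$, the density of $\tau'$ with respect to the law of $\tau$ is
\[
\Lambda(D,\tau')=\prod_{x\in D}\Big(1+\frac\beta{w(x)}\Big)\ee^{-\beta\tau'_x}.
\]
Resample $D'$ given $\tau'$. We claim that $|D\cap D'|<\alpha N$ \whp.

Let $\Sigma$ be the sum in Lemma~\ref{resample} for the relation $|D\cap D''|\ge\alpha N$. Condition on $D$ and on $(\tau'_x)_{x\in D}$, and denote the conditional expectation by $\E'$. The factors of $\Lambda(D'',\tau')$ from cells outside $D$ are independent and have mean one. Group the packings $D''$ by $L=L(D'')$ and $I=D\cap D''$. Then $D''\setminus I$ covers exactly $X(I)$, and $|X(I)|/d\ge(1-\delta)N-|I|$. So \eqref{prior} gives
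\[
\E'\Sigma\le\ee^{\delta N}\sum_L\sum_{|I|\ge\alpha N}\Psi(I)\prod_{x\in I}\ee^{r}\beta\,\ee^{-\beta\tau'_x}.
\]
For $x\in D$ the variable $\tau'_x$ has rate $\beta+w(x)$. Using $\log(1+z)\ge z-z^2/2$, we find
\[
\E\big[(\ee^r\beta\,\ee^{-\beta\tau'_x})^{1/\lambda}\mid D\big]=(1+o(1))\frac{\ee^{1/\lambda-1/\lambda^2}}{1+1/\lambda}\le(1+o(1))\,\ee^{-1/(2\lambda^2)} .
\]
The function $z^{1/\lambda}$ is concave and subadditive, so Lemma~\ref{overlap} yields
\[
\E\Sigma^{1/\lambda}\le\E\big[(\E'\Sigma)^{1/\lambda}\big]\le\exp\Big(\Big(\delta+d^{-8}-\frac\alpha{2\lambda^2}\Big)N+o(N)\Big).
\]
Since $\alpha/(2\lambda^2)\ge d^{-6}/2$, this tends to zero when $T$ is large. The claim follows from Lemma~\ref{resample}.

The pair $(D',\tau')$ has the law of $(D,\tau')$. So $\sum_{x\in D'}\tau'_x\le(1+o(1))N/\beta$ \whp, by the law of large numbers. On $D'\setminus D$ we have $\tau'=\tau$. Put
\[
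F_0=D'\cap D^0,\qquad Q_0=(D'\setminus D)\cup F_0 .
\]
The cells of $D'$ omitted from $Q_0$ lie in $D\setminus D^0$. Hence $L(Q_0)\subseteq L(D')\cup L(D^0)$, and $\Delta(L(Q_0))\le(\gamma+o(1))n$. Also, \whp\ $|F_0|\le\alpha N$ and the values of $\tau$ certify that
\begin{equation}\label{bulkcost}
C(Q_0\setminus F_0)\le\big(1+O(1/d)\big)\frac N{\beta n}\le\Big(1+O\Big(\frac{\log d}d\Big)\Big)\ee^{d-2}n^{d-2}.
\end{equation}
If either statement fails, we declare failure and replace $Q_0$ and $F_0$ by $\emptyset$.

\paragraph{Paying for the overlap.} We now halve the unpaid set repeatedly, as in \cite{FKNP}, using the second Poisson process. Let $\ell_t=2^{-t}\alpha N$. Let $k_t=2\ee^d$ if $\ell_t\ge2\delta_1N$, and $k_t=4T_0$ otherwise. Put $\nu_t=16k_t/n$.

Cut the cost axis into consecutive intervals $J_0,J_1,\dots$, so that the second process of a cell has a point in $J_t$ with probability $\nu_t$. Then $J_t$ has length at most $2d\nu_t$. Let $W_t$ be the set of cells with such a point. Let $\mathcal G_t$ be generated by $\tau,W_0,\dots,W_{t-1}$.

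We construct pairs $(Q_t,F_t)$ with $F_t\subseteq Q_t\cap D^0$ and $|F_t|\le\ell_t$, using only randomness independent of $W_t,W_{t+1},\dots$. Since $D^0$ is independent of $\mathcal G_t$, \eqref{spread} gives
\[
\Pr(I\subseteq F_t\mid\mathcal G_t)\le(k_t/n)^{|I|}\qquad\text{whenever }|I|\ge\ell_t/2 .
\]
Condition on $\mathcal G_t$, and apply Lemma~\ref{resample} to $\xi=(Q_t,F_t)$ with the observation $W=W_t\cup F_t$. Its density with respect to the law of $W_t$ is $\nu_t^{-|F_t|}\one_{F_t\subseteq W}$. Call the resampled pair $(Q',F')$. For the relation $|F_t\cap F'|\ge\ell_t/2$ we have
\[
\E[\Sigma\mid\mathcal G_t,F_t]\le\sum_{I\subseteq F_t,\ |I|\ge\ell_t/2}\Big(\frac{k_t}{n\nu_t}\Big)^{|I|}\le2^{\ell_t}16^{-\ell_t/2}=2^{-\ell_t}.
\]
Set $Q_{t+1}=Q'$ and $F_{t+1}=F'\setminus W_t$. Since $F'\subseteq W_t\cup F_t$, we have $F_{t+1}\subseteq F_t\cap F'$. So $|F_{t+1}|\le\ell_{t+1}$, except with probability at most $2\cdot2^{-\ell_t/2}$. In the exceptional case we again declare failure and replace both sets by $\emptyset$.

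Given $\mathcal G_t$, the pair $(Q',F')$ has the same law as $(Q_t,F_t)$. So, with the same probability, $Q'$ satisfies the same bound on uncovered lines, and $\mathcal G_t$ certifies the same bound on the cost of $Q'\setminus F'$. The newly paid cells, those of $F'\cap W_t$, cost at most $\ell_t\sum_{s\le t}2d\nu_s$ in total.

Stop at the first $t$ with $\ell_t\le\gamma n/2$, and put $Q=Q_t\setminus F_t$. The failure probabilities sum to $o(1)$. So \whp\ $\Delta(L(Q))\le2\gamma n$, and $C(Q)$ exceeds the bound \eqref{bulkcost} by at most
\[
4d\sum_s\nu_s\ell_s=O\big(d\alpha\ee^d+dT_0\delta_1\big)\frac Nn=O\big(d^{-3}\ee^{d}\big)\,n^{d-2}.
\]
This proves Proposition~\ref{packing}. \qed

\subsubsection{Completing the packing}\label{finish}

Use $Q$ in Step 2 of the round. The analysis of Step 3 needed only two facts about Step 2: that $\Delta(L)\le2\gamma n$, and that the only costs examined were those of cells that are keys. Both still hold, so the round succeeds \whp. Take $\eta\le\eps_d$, and solve the remaining instance on $U$ with $\cA_d$.

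Let $\bar\kappa=\max_{k\le d}\kappa_k$. By \eqref{moments} and \eqref{hier}, the conditional expected costs of the pieces are bounded as follows.
\begin{itemize}
\item The pieces with $|S|\le d-3$, including $S=\emptyset$, have scale at most $2\rho n$. Together they cost at most $2^{d+1}\bar\kappa\rho\,n^{d-2}$.
\item The pieces with $|S|=d-2$ cost at most $\binom d2\kappa_2\,n^{d-2}$.
\item There are at most $2d\gamma n^r$ pieces with $|S|=r$. They cost at most $2d\kappa_1\eta^2n^{d-2}$.
\end{itemize}
For small $\rho$ and $\eta$, the total is at most $(\kappa_2d^2+1)n^{d-2}$. Since $\kappa_2$ is an absolute constant, this is absorbed by the error term in Proposition~\ref{packing}.

The construction fails with probability $o(1)$. By \eqref{moments}, $Z_{d,n}/n^{d-2}$ has bounded $3/2$-moment as $n\to\infty$. So failure contributes $o(n^{d-2})$ to $\E Z_{d,n}$, and the bound on the expectation follows.

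For the \whp\ statement, \eqref{lln} shows that the total cost of the pieces with $S\ne\emptyset$ is \whp\ within $o(n^{d-2})$ of the sum of their conditional means. The piece on $U$ costs more than $n^{d-2}$ with probability at most $2\bar\kappa\rho$, and $\rho$ can be taken arbitrarily small. This completes the proof of Theorem~\ref{th2}. \qed

\end{document}
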